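# The query complexity of detecting a planted subgraph, with and without adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how many edge queries are needed to detect an arbitrary graph $\Gamma$ planted in $G(n,q)$. We define an explicit parameter $\Psi(\Gamma)$ and show that it gives both the adaptive and the non-adaptive query complexity, up to a factor $\exp(O(\sqrt{\log n}))$. This holds for every graph on at most $\sqrt n$ vertices, every graph with $\Psi\le n^{3/2}$, and every graph with no degree in an $n^{o(1)}$-window around $\sqrt n$. The error factor is optimal for this formula. Previously, matching bounds were known only for particular families, and the general theory covered only non-adaptive queries.

## 1. Introduction

Fix $q\in(0,1)$. Let $\Gamma=(V,E)$ be a graph with at least one edge, padded with isolated vertices so that $|V|=n$. Write $N(v)$ and $d_v$ for neighbourhoods and degrees, and $v(\Gamma)$ for the number of non-isolated vertices. We call elements of $[n]$ *positions* and elements of $V$ *labels*.

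Under $\mathbb P_0$, the hidden graph is $G\sim G(n,q)$. Under $\mathbb P_1$, we also draw a uniform bijection $\sigma:[n]\to V$ and add every pair $ij$ with $\sigma(i)\sigma(j)\in E$.

An algorithm knows $\Gamma$, has unlimited computation, and queries entries of the adjacency matrix of $G$. Its *risk* is the sum of its two error probabilities. Let $Q_{\rm ad}$ and $Q_{\rm na}$ be the least adaptive and non-adaptive budgets that achieve risk at most $1/3$, with the value $n^2$ if no budget does. Logarithms are natural, $n$ is large, and $C$ denotes constants depending only on $q$.

### Previous results

Rácz and Schiffer [RS] determined the adaptive complexity of detecting a planted $k$-clique up to logarithmic factors: it is $n^2/k^2$ above the full-observation threshold. Huleihel, Mazumdar and Pal [HMP] sharpened this and extended it to planted dense subgraphs. Elimelech and Huleihel [EH] treated arbitrary $\Gamma$ when all of $G$ is observed.

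To my knowledge, the best query bounds for arbitrary $\Gamma$ are those of Huleihel [H], which are non-adaptive. That paper proves an edge-hit lower bound $n^2/|E|$, a lower bound based on vertex covers, and upper bounds from four tests. The bounds match up to polylogarithmic factors for clique-like graphs, for bounded-cover and hub-dominated graphs with large degrees, and for $K_{a,b}$ with $a$ bounded or $a\ge C\log n$. A polynomial gap is left open for $a=\Theta(\log n)$. Polynomial gaps also remain for regular graphs.

### New results

Put $D=\lceil\log^2 n\rceil$. Besides $|E|$, we use three parameters.

* **Cores.** An *$(a,b)$-core* is a pair of nonempty, possibly overlapping sets $X,Y\subseteq V$ such that each vertex of $X$ has at least $b$ neighbours in $Y$, and each vertex of $Y$ has at least $a$ neighbours in $X$. Let $\gamma$ be the largest product $ab$ over cores with integers $a,b\ge D$. Set $\gamma=1$ if there is no such core.
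* **Hubs.** Let $S=\sum_{v:\,d_v\ge\sqrt n\log n}d_v^2$.
* **Row information.** Let $B=\mathrm{Bern}(q)^{\otimes V}$. Let $R_w$ be $B$ with the coordinates in $N(w)$ set to $1$, and let $R=\frac1n\sum_wR_w$. With superscripts denoting marginals, put
$$\beta=\max_{\emptyset\ne U\subseteq V}\frac{\mathrm{KL}(R^U\|B^U)}{|U|}.$$

With the convention $1/0=\infty$, define
$$\Psi=\min\Big\{\frac{n^4}{|E|^2},\ \frac{n^3}{S},\ \frac{n^2}{\gamma},\ \frac n\beta\Big\}.$$

**Theorem 1.** There is $C_0=C_0(q)$ such that, with $\Lambda=\exp(C_0\sqrt{\log n})$, the following hold uniformly over all $\Gamma$.

**(a)** If $\Psi\log^5n\le n^2$, some non-adaptive algorithm with at most $\Psi\log^5 n$ queries has risk $o(1)$.

**(b)** Let $N_*$ be the number of vertices with $\sqrt n/\Lambda\le d_v<\sqrt n\log n$. Every adaptive algorithm with at most $\Lambda^{-1}\min\{\Psi,n^2/N_*\}$ queries has risk $1-o(1)$.

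Part (b) is new even for non-adaptive algorithms. Write $x\approx y$ if $|\log(x/y)|=O(\sqrt{\log n})$.

**Corollary 2.** We have $Q_{\rm ad}\approx Q_{\rm na}\approx\Psi$ if $v(\Gamma)\le\sqrt n$, or if $\Psi\le n^{3/2}$, or if $N_*=0$. Moreover, for every graph,
$$\min\{Q_{\rm ad},n^{3/2}\}\approx\min\{Q_{\rm na},n^{3/2}\}\approx\min\{\Psi,n^{3/2}\}.$$

**Corollary 3.**

1. If $\Gamma$ has spectral radius $\lambda$, then $Q_{\rm ad}\ge n^{2-o(1)}/\lambda^2$.
2. If the non-isolated part of $\Gamma$ is $d$-regular, then $Q_{\rm ad}\approx Q_{\rm na}\approx n^2/d^2$.
3. For $\Gamma=K_{a,b}$ and all $1\le a\le b$, $Q_{\rm na}$ is within a polylogarithmic factor of $\min\{n^2,\Phi\}$, where $\Phi=\max\{n^2/(ab),\,q^an^3/b^2\}$.

In item 2, the edge-hit bound is smaller by a factor of order $v(\Gamma)/d$. Item 3 closes the case left open in [H].

The factor $\Lambda$ cannot be replaced by $\exp(o(\sqrt{\log n}))$:

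**Proposition 4.** There are graphs with $N_*=0$ and $Q_{\rm na}\le\Psi\exp(-\Omega(\sqrt{\log n}))$.

The case we leave open is that of graphs with $\Psi>n^{3/2}$ and many vertices of degree $n^{1/2+o(1)}$. For the special families above, the earlier bounds have better lower-order factors.

### Method

Below the true threshold, an algorithm may hit polynomially many planted edges, and it can adapt to the answers. We charge the information in the answers to vertices of $\Gamma$, so that each vertex receives total charge $O(\sqrt{\log n})$. Working backwards in time, we then pin vertices until the posterior is spread, and take a union bound over all chains of pinned sets.

Pinning a maximizing set to obtain a spread measure is borrowed from [ALWZ, GPW]. The backward expansion was inspired by the Fourier bounds for decision trees in [T, SSW].

## 2. Proof of Theorem 1(a)

We give a test for whichever term attains $\Psi$.

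**Edges.** By [H, Theorem 6], counting edges among $Q$ random pairs has risk $o(1)$ if $Q|E|^2/n^4\to\infty$.

**Hubs.** Let $m_d$ count the vertices of degree at least $d$. By [H, Theorem 5], if $d^2\ge Cn\log n$, then $O(n^3\log^2n/(m_dd^2))$ non-adaptive queries give risk $o(1)$. A dyadic decomposition gives $d\ge\sqrt n\log n$ with $m_dd^2\ge S/(C\log n)$.

**Cores.** Take an $(a,b)$-core $(X,Y)$ with $a,b\ge D$ and $ab=\gamma$. Independently put each position in $I$ with probability $D/(2a)$, in $J$ with probability $D/(2b)$, and otherwise in neither. Query $I\times J$. With probability $1-o(1)$ this takes at most $n^2D^2/\gamma$ queries; otherwise abort.

Accept if, for some $r\ge1$, an injective labelling of $r$ positions maps at least $Dr/8$ queried pairs to edges of $\Gamma$, and all those pairs are present. Under $\mathbb P_0$ this has probability at most $\sum_{r\ge1}n^{2r}q^{Dr/8}=o(1)$.

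Under $\mathbb P_1$, apply Chernoff's bound. With probability $1-o(1)$, every vertex of $X$ has at least $D/4$ neighbours in $Y\cap\sigma(J)$, and every vertex of $Y$ has at least $D/4$ neighbours in $X\cap\sigma(I)$. The true labelling of these two sets then causes acceptance.

**Rows.** Let $U$ attain $\beta$. Put $\ell=dR^U/dB^U$, so $\ell\le q^{-|U|}$, and put $\theta=1/(2|U|)$. For $0\le x\le q^{-|U|}$,
$$\theta+(1-\theta)x-x^{1-\theta}\ \ge\ \tfrac12\theta\sqrt q\,(x\log x-x+1).$$
Indeed, both sides and their first derivatives vanish at $1$, and the second derivatives satisfy the inequality. Taking $x=\ell$ and averaging under $B$ gives $\mathbb E_R\,\ell^{-\theta}\le1-\sqrt q\,\beta/4$.

Query the first $s=\lceil16\log n/(\sqrt q\beta)\rceil$ rows, and fill the diagonal with independent $\mathrm{Bern}(q)$ bits. For an injection $\varphi:U\to[n]$, put
$$T_\varphi=\prod_{i\le s}\ell\big((G_{i\varphi(u)})_{u\in U}\big).$$
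Accept if some $T_\varphi\ge n^{4|U|}$.

We use Finner's inequality [F]: if each variable in an independent family affects at most two of the functions $F_i\ge0$, then $\mathbb E\prod F_i^{1/2}\le\prod(\mathbb EF_i)^{1/2}$. It gives $\mathbb E_0T_\varphi^{1/2}\le1$. So the null acceptance probability is at most $n^{|U|}n^{-2|U|}$.

Under $\mathbb P_1$, take $\varphi=\sigma^{-1}|_U$. Apply Finner's inequality given $\sigma$, then Jensen's inequality, then Maclaurin's inequality for the labels sampled without replacement. This gives
$$\mathbb E_1T_\varphi^{-\theta/2}\le(\mathbb E_R\,\ell^{-\theta})^{s/2}\le n^{-2}.$$
By Markov's inequality, $\mathbb P_1(T_\varphi<n^{4|U|})\le1/n$. ∎

## 3. Proof of Theorem 1(b)

### 3.1 Parameters and a stronger oracle

Put $m=\lceil\sqrt{\log n}\rceil$ and $K=e^{C_1m}$, where $C_1=C_1(q)$ is sufficiently large. Thus $K\ge q^{-3m}$, $K^m\ge n^{C_1}$, and $K$ exceeds every fixed power of $\log n$. Choose $C_0$ so that $\Lambda\ge K^{26}$. Define
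$$S_0=\sum_{v:\,d_v\ge\sqrt n/K^6}d_v^2,\qquad \varepsilon=\max\Big\{\frac{|E|^2}{n^3},\frac{S_0}{n^2},\frac\gamma n,\beta\Big\}\ge\frac1n .$$
Since $S_0\le S+N_*n\log^2n$, the budget $Q$ satisfies
$$Q\varepsilon\le nK^{-25}.\tag{1}$$

We may assume that the algorithm is deterministic and never repeats a query. We simulate it using two kinds of steps. Initially every position is *open*.

* A **pair step** queries a new pair of open positions.
* A **row step** at an open position $i$ draws a fresh $y\sim R_{\sigma(i)}$, reveals $y_{\sigma(j)}$ for every other open position $j$, and closes $i$. Under $\mathbb P_0$ it reveals fresh $\mathrm{Bern}(q)$ bits instead.

As soon as a position has taken part in $n_0=\lceil n/K^4\rceil$ pair steps, we perform a row step there. A later query involving a closed position is answered from the row of the endpoint that closed first. Fresh bits for previously queried pairs are not passed to the algorithm. The simulation is exact under both hypotheses.

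There are at most $Q$ pair steps and at most $s=2K^4Q/n$ row steps. By (1),
$$s\varepsilon\le2K^{-21}.\tag{2}$$
Pad with empty steps to length $T=n^2$, and let $\mathcal T_t$ be the transcript of the first $t$ steps. It suffices to show that the two laws of $\mathcal T_T$ have total variation distance $o(1)$.

Let $r_t(i)$ be the number of pair steps at $i$ through step $t$, except that $r_t(i)=n$ if $i$ is closed after step $t$. This number is determined by $\mathcal T_{t-1}$.

A *site* is a pair $(i,v)\in[n]\times V$, and we view $\sigma$ as a set of sites. The site $(i,v)$ is *forbidden at time $t$* if $r_t(i)d_v^2>n^2/K^{12}$. This forces $d_v>\sqrt n/K^6$. So the number of sites ever forbidden is at most
$$(2Q+sn)K^{12}S_0/n^2\le4nK^{-9}.\tag{3}$$

### 3.2 Charges

**Lemma 5.** Let $a,b\ge D$ be integers with $ab>\gamma$. Each ordered pair $(u,v)$ with $uv\in E$ can be assigned to one of its coordinates so that every vertex receives fewer than $b$ pairs as first coordinate and fewer than $a$ pairs as second coordinate.

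*Proof.* Start with $X=Y=V$. While both sets are nonempty they do not form an $(a,b)$-core. Delete a violating vertex from the relevant set, and assign to it its pairs remaining in $X\times Y$. ∎

We now define charges under $\mathbb P_1$. They are used only in the analysis.

**Charges in pair steps.** Suppose step $t$ queries $i<j$, and put $r=r_t(i)$ and $r'=r_t(j)$. Fix an assignment from Lemma 5 with
$$b=D+\lceil\sqrt{\gamma r'/r}\,\rceil,\qquad a=D+\lceil\sqrt{\gamma r/r'}\,\rceil.$$
If $\sigma(i)\sigma(j)\in E$, charge $1$ to the label that receives the pair $(\sigma(i),\sigma(j))$.

Let $\psi_t^{i,v}(j,w)$ be the indicator that a pair step through time $t$ queried $\{i,j\}$ and would charge $v$ if $\sigma(i)=v$ and $\sigma(j)=w$. Over the pair steps at $i$, the counters $r$ at $i$ are $1,2,\dots$. The counters $r'$ at the other endpoints sum to at most $2Q$, because those endpoints are distinct. By Cauchy–Schwarz and (1),
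$$\sum_{j,w}\psi_t^{i,v}(j,w)\le Dn_0+\sum\sqrt{\gamma r'/r}\le Dn_0+\sqrt{2\gamma Q(1+\log n)}\le\frac n{K^3}.\tag{4}$$

**Charges in row steps.** Apply Lemma 5 with $b=D$ and $a=\gamma+D$. Let $N^0(w)$ be the set of $v$ such that $(w,v)$ is assigned to $w$. Let $W$ be the set of labels lying in at least $DK^{14}$ of the sets $N^0(w)$, and put $N^+(w)=N^0(w)\cap W$. Then
$$|N^+(w)|\le D,\qquad |W|\le nK^{-14}.$$
Each $v$ lies in $N(w)\setminus N^+(w)$ for at most $\gamma+D+DK^{14}$ labels $w$.

Given a linear order $\prec$ on $W$, define for $v\in W$
$$p_v(y)=\Pr\big(v\in N(w)\mid (y_u)_{u\prec v}\big),\qquad w\text{ uniform on }V,\quad y\sim R_w.$$
Set it to $0$ if the conditioning event has probability zero.

**Lemma 6.** There is a distribution on orders such that $\mathbb E_\prec\mathbb E_R\,p_v^2\le C\beta$ for every $v\in W$.

*Proof.* Under $R$, the conditional mean of $y_v$ given the earlier coordinates is $q+(1-q)p_v$. For an initial segment $U$, the chain rule and Pinsker's inequality give
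$$2(1-q)^2\sum_{v\in U}\mathbb E_R\,p_v^2\le \mathrm{KL}(R^U\|B^U)\le\beta|U|.$$
Given a probability vector $(x_v)_{v\in W}$, order $W$ by decreasing $x_v$. Integrating the last inequality over the level sets of $x$ gives $\sum_vx_v\mathbb E_R\,p_v^2\le C\beta$. The minimax theorem finishes the proof. ∎

In each row step, draw an independent order from this distribution. If the row has label $w$ and full vector $y$, charge every $v\in V$ the amount
$$\chi_v=\begin{cases}1&\text{if }v\in N(w)\setminus N^+(w),\\ \min\{1,K^5p_v(y)^2\}&\text{for all other }v\in W,\\ 0&\text{otherwise.}\end{cases}$$
Let $c_v(w)$ be the mean of $\chi_v$ given $w$. Then
$$\frac1n\sum_wc_v(w)\le\frac{\gamma+D+DK^{14}}n+CK^5\beta\le K^{15}\varepsilon.\tag{5}$$
Put $\psi_t^v(j,w)=\min\{1,Kc_v(w)\}$ if $j$ is closed after step $t$, and $0$ otherwise. By (2) and (5),
$$\sum_{j,w}\psi^v_t(j,w)\le n/K^3.\tag{6}$$

Let $\mathcal G_t$ be the event that $\sigma$ contains no site forbidden at time $t$, and every label has total charge at most $3m$ through step $t$. These events decrease with $t$, and $\mathcal G_0$ always holds.

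### 3.3 Pinning

A *pinning* $\eta$ is a partial injection from positions to labels. Let $\mathrm{ch}_t(\eta)$ be the total charge of its labels through step $t$. For a transcript $\tau$ of length $t$, define a measure on bijections $\sigma_0\supseteq\eta$ by
$$\nu_t^\eta(\sigma_0)=\Big(\frac nK\Big)^{|\eta|}\ \frac{\mathbb E_1\big[\mathbf 1\{\sigma=\sigma_0,\ \mathcal T_t=\tau\}\,\mathbf 1_{\mathcal G_t}\,q^{\mathrm{ch}_t(\eta)}\big]}{\mathbb P_0(\mathcal T_t=\tau)}.$$
Let $Z_t^\eta$ be its total mass. Since $n(n-1)\cdots(n-k+1)\ge(n/3)^k$, we have $Z_0^\eta\le(3/K)^{|\eta|}$.

Let $\widehat Z_t^\eta$ be the maximum of $Z_t^{\eta'}$ over pinnings $\eta'\supseteq\eta$ whose additional positions are open after step $t$.

Fix $\eta$ and $\mathcal T_{t-1}$. Let $\mu$ be the measure $\nu_{t-1}^\eta/\widehat Z_{t-1}^\eta$, restricted to bijections with no site forbidden at time $t$. Take $\mu=0$ if the denominator is zero. Its mass $|\mu|$ is at most $1$.

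The measure $\mu$ is spread. For any pinning $\xi$ on positions that are open and not pinned by $\eta$,
$$\mu(\xi\subseteq\sigma)\le(K^2/n)^{|\xi|}.\tag{7}$$
Indeed, the left side is zero unless $\eta\cup\xi$ is a pinning. In that case the charge bound in $\mathcal G_{t-1}$ gives
$$\nu^\eta_{t-1}(\xi\subseteq\sigma)\le(Kq^{-3m}/n)^{|\xi|}\,Z_{t-1}^{\eta\cup\xi}.$$

For a possible answer $x$ at step $t$, put
$$M(\sigma,x)=\frac{\mathbb E_1\big[\mathbf 1\{\text{answer}=x\}\,q^{\mathrm{ch}_t(\eta)-\mathrm{ch}_{t-1}(\eta)}\mid\sigma,\mathcal T_{t-1}\big]}{\mathbb P_0(\text{answer}=x\mid\mathcal T_{t-1})},$$
$$\rho_t^\eta=1-|\mu|+\int M(\sigma,x)\,d\mu(\sigma).$$
Each step uses fresh randomness. Dropping the charge constraint at time $t$ therefore gives
$$Z_t^\eta\le\widehat Z_{t-1}^\eta\,\rho_t^\eta.\tag{8}$$
Also, $\rho_t^\emptyset$ has conditional mean $1$ under $\mathbb P_0$, and $\rho_t^\eta=1$ at empty steps.

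**Lemma 7.** Let $k=|\eta|$. The conditional moment $\mathbb E_0[(\rho_t^\eta)^m\mid\mathcal T_{t-1}]$ is bounded as follows.

**(a)** At a pair step it is at most $1+K\pi^2$, where

* $\pi=2K^4|E|/n^2$ if neither endpoint is pinned;
* $\pi=K^2d_v/n$ if exactly one endpoint is pinned, with label $v$, and that site is not forbidden at time $t$;
* $\pi=0$ otherwise.

**(b)** At a row step at an unpinned position it is at most $1+K^{19}(k+1)\varepsilon$.

**(c)** At a row step at a pinned position it is at most $(3q^{-k})^m$.

*Proof of (a).* If a pinned site is forbidden, then $\mu=0$. Otherwise put $z=x/q-1$. For a non-planted pair, $M=1$. For a planted pair, $M=q(1+z)\le1$ if the charged label is pinned, and $M=1+z$ if it is not.

Thus $\rho_t^\eta\le1$ when both endpoints are pinned. In the other cases $0\le\rho_t^\eta\le1+\pi'z$, where $\pi'=\mu(\text{the pair is planted})\le\pi$ by (7). Since $\mathbb Ez=0$, $|z|\le1/q$ and $\pi'\le1$,
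$$\mathbb E(1+\pi'z)^m\le1+\pi'^2(1+1/q)^m\le1+K\pi^2.\qquad∎$$

Parts (b) and (c) are proved in Section 4.

### 3.4 A union bound over chains

Iterate (8), choosing a maximizer in $\widehat Z$ each time. This produces a chain $\eta=\eta_t\subseteq\eta_{t-1}\subseteq\dots\subseteq\eta_0$ with
$$Z_t^\eta\le(3/K)^{|\eta_0|}\prod_{j=1}^t\rho_j^{\eta_j}.\tag{9}$$
In this chain, the positions of $\eta_j\setminus\eta_t$ are open after step $j$.

Now fix a *deterministic* chain with $|\eta_t|\le m$ and $|\eta_0|=k$. Let $\Pi$ be the product $\prod_j\rho_j^{\eta_j}$, with the $j$th factor replaced by $0$ if step $j$ is a row step at a position of $\eta_j\setminus\eta_t$. This replacement never affects the chain produced in (9). It ensures that case (c) of Lemma 7 is needed at most $m$ times.

On every transcript, the amounts by which the bounds in (a) and (b) exceed $1$ add up as follows.

* Unpinned pair steps contribute at most $4K^9Q|E|^2/n^4\le4K^{-16}$.
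* A site $(i,v)\in\eta_0$ with $d_v>0$ takes part in at most $n^2/(K^{12}d_v^2)$ pair steps while not forbidden. So each site contributes at most $K^{-7}$.
* Unpinned row steps contribute at most $2K^{-2}(k+1)$, by (2).

The total is at most $(k+1)/K$. Divide the $m$th power of each factor by its bound from Lemma 7. The partial products then form a supermartingale, so
$$\mathbb E_0\Pi^m\le e^{(k+1)/K}(3/q)^{km^2}.\tag{10}$$

Let $\Xi$ be the maximum of $(3/K)^k\Pi$ over all $0\le t\le T$ and all such chains with $k\ge1$. A chain is determined by $t$, its $k$ sites, and the last index at which each site appears. So there are at most $n^{7k}$ chains for each $k$. Using $n\le e^{m^2}$ and taking $C_1$ large,
$$\mathbb E_0\Xi^m\le\sum_{k\ge1}n^{7k}(3/K)^{km}e^{2k}(3/q)^{km^2}\le2K^{-m/2}.$$
In particular, $\mathbb E_0\Xi=o(1)$.

Put $Y=\prod_{t\le T}\rho_t^\emptyset$. It has mean $1$, and (10) with $k=0$ gives $\mathbb E_0Y^m\le e^{1/K}$. Hence $\mathbb E_0|Y-1|=o(1)$. By (9),
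$$Z_T^\emptyset\le\max\{Y,\Xi\},\qquad Z_t^\eta\le\Xi\quad\text{for }1\le|\eta|\le m.\tag{11}$$

### 3.5 The good event is likely

By (11), for $1\le|\eta|\le m$ and any function $F\ge0$ of $\mathcal T_{t-1}$,
$$\mathbb E_1\big[F\,\mathbf 1_{\mathcal G_{t-1}}\mathbf 1\{\eta\subseteq\sigma\}\big]\le(K^2/n)^{|\eta|}\,\mathbb E_0[F\,\Xi].\tag{12}$$
We bound the ways in which $\mathcal G_t$ can fail for the first time.

**A forbidden site.** Sum (12) over sites and times, with $F$ indicating that the site first becomes forbidden at time $t$. By (3), the total probability is at most $4K^{-7}\mathbb E_0\Xi=o(1)$.

**A large load.** Let $\psi$ be one of the functions $\psi_t^{i,v}$ or $\psi_t^v$. It is determined by $\mathcal T_{t-1}$ and takes values in $[0,1]$. Call $x=\sum_j\psi(j,\sigma(j))$ its *load*. If $x\ge m$, then
$$\sum_{\eta\subseteq\sigma,\ |\eta|=m}\ \prod_{(j,w)\in\eta}\psi(j,w)\ \ge\ \frac{x(x-1)\cdots(x-m+1)}{m!}\ \ge1.$$
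By (4), (6) and (12), the probability that $\mathcal G_{t-1}$ holds and this load is at least $m$ is at most $K^{-m}\mathbb E_0\Xi$. There are at most $2n^4$ choices of $t$ and $\psi$, so the total is $o(1)$.

**A large charge with all loads below $m$.** Fix a label $v$. Its charge from pair steps is the load of $\psi_t^{\sigma^{-1}(v),v}$, which is below $m$. Also, fewer than $m$ rows have a label $w$ with $Kc_v(w)\ge1$, and each charges $v$ at most $1$.

For the other rows, use $\mathbb E[K^{\chi_v}\mid w]\le e^{Kc_v(w)}$. Given $\sigma$, the product of $K^{\chi_v}e^{-Kc_v(w)}$ over these rows is a nonnegative supermartingale. If their total charge exceeds $m$ while the load of $\psi_t^v$ is below $m$, this product exceeds $(K/e)^m$. By the maximal inequality and a union bound over $v$, that has probability at most $n(e/K)^m=o(1)$. Otherwise every total charge is at most $3m$.

Thus $\mathbb P_1(\mathcal G_T^c)=o(1)$.

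Let $L$ be the likelihood ratio of $\mathcal T_T$. Then $Z_T^\emptyset\le L$ and $\mathbb E_0(L-Z_T^\emptyset)=\mathbb P_1(\mathcal G_T^c)$. By (11), the total variation distance is
$$\mathbb E_0(L-1)_+\le\mathbb P_1(\mathcal G_T^c)+\mathbb E_0\Xi+\mathbb E_0|Y-1|=o(1).$$
This proves Theorem 1(b), given Lemma 7(b) and (c). ∎

## 4. Row steps: proof of Lemma 7(b) and (c)

In this section, expectations and norms refer to independent $\mathrm{Bern}(q)$ bits. Put $P=D^2$ and $z_v=y_v/q-1$. Fourier expansions use the orthonormal $q$-biased basis, and $F^{=r}$ denotes the degree-$r$ part of $F$.

We use hypercontractivity [O, Theorem 10.21] and its dual form:
$$\|F^{=r}\|_P\le(C\sqrt P)^r\|F^{=r}\|_2,\qquad \|F^{=r}\|_2\le(C\sqrt P)^r\|F\|_{P/(P-1)}.\tag{13}$$

Let the row step be at $i$. Let $U$ be the set of $k$ pinned labels, and let $J$ be the set of open unpinned positions other than $i$. For a label $w$, put
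$$f_w(y)=\prod_{v\in N(w)}(1+z_v)\cdot\mathbb E_\prec\, q^{\sum_{u\in U}\chi_u},\qquad g_w(y_U)=\mathbb E[f_w\mid y_U].$$
Then $M(\sigma,x)$ is the conditional expectation of $f_{\sigma(i)}$ given the revealed coordinates.

We may treat all of $y_U$ as revealed. The positions of $U$ are the same throughout the support of $\mu$, so by Jensen's inequality this can only increase the $m$th moment. It therefore suffices to study
$$\rho(y_U,x_J)=1-|\mu|+\int\mathbb E\big[f_{\sigma(i)}\mid y_U,\ y_{\sigma(j)}=x_j\ (j\in J)\big]\,d\mu(\sigma).$$
We have $\mathbb Ef_w\le1$, so $\mathbb E\rho\le1$. By (5) and $1-q^x\le x\log(1/q)$,
$$\omega:=\frac1n\sum_w(1-\mathbb Ef_w)\le CkK^{15}\varepsilon.\tag{14}$$
On the support of $\mu$, the label $w=\sigma(i)$ has $d_w\le\sqrt n/K^6$, since $(i,w)$ is not forbidden. For such labels, $\theta_w:=K^3d_w/\sqrt n\le K^{-3}$.

### Step 1: the pinned coordinates

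For weights $a=(a_w)$, write $|a|=\sum_wa_w$ and $g_a=\sum_wa_wg_w$. Let $\upsilon$ be the uniform probability vector.

**Claim.** We have $\|g_\upsilon\|_P\le1$. If $0\le a_w\le K^2/n$ and $|a|\le1$, then
$$\|g_a\|_P\le2,\qquad \big\|g_a-|a|\big\|_2^2\le CK^2\omega.\tag{15}$$

*Proof.* First let $\alpha$ be a probability vector with $1/(2n)\le\alpha_w\le K^2/n$. We show that $\|g_\alpha\|_P\le1$. By convexity, we may fix the order $\prec$.

Define $p_v^\alpha$ like $p_v$, but with $w\sim\alpha$. Then $p_v^\alpha\le2K^2p_v$. Factoring the mixture density into conditional densities gives
$$\sum_w\alpha_w\prod_{v\in N(w)\cap W}(1+z_v)=\prod_{v\in W}(1+p_v^\alpha z_v).$$

A pinned neighbour $u\notin W$ of $w$ contributes $q(1+z_u)\le1$ to $f_w$. Unpinned neighbours outside $W$ integrate out. For $u\in W$ we have $\chi_u\ge\chi'_u:=\min\{1,K^5p_u^2\}$. Hence $g_\alpha\le\mathbb E[F_1F_2\mid y_U]$, where
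$$F_1=\prod_{v\in W\setminus U}(1+p_v^\alpha z_v),\qquad F_2=\prod_{u\in W\cap U}q^{\chi'_u}(1+p_u^\alpha z_u).$$
Integrating in reverse order gives $\mathbb E[F_1\mid y_U]=1$. So Jensen's inequality gives $\mathbb Eg_\alpha^P\le\mathbb E[F_1F_2^P]$.

Given the earlier coordinates, each factor of $F_2$ has $P$th moment at most $1$. If $\chi'_u=1$, the factor itself is at most $1$. Otherwise Hoeffding's lemma gives
$$\mathbb E_{y_u}(1+p_u^\alpha z_u)^P\le\exp(CP^2K^4p_u^2)\le q^{-PK^5p_u^2}.$$
Integrating in reverse order again gives $\|g_\alpha\|_P\le1$. Since $\mathbb Eg_\alpha\ge1-K^2\omega$, it follows that $\|g_\alpha-1\|_2^2\le2K^2\omega$.

For general $a$, take $\alpha=a/2+(1-|a|/2)\upsilon$. Then $0\le g_a\le2g_\alpha$, and
$$g_a-|a|=2(g_\alpha-1)-(2-|a|)(g_\upsilon-1).$$
This proves (15). ∎

### Step 2: the unpinned coordinates

Assume that $i$ is unpinned, and fix $y_U$. Norms in this step are over the remaining coordinates.

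Since $f_w$ vanishes unless $y=1$ on $N(w)$, we may evaluate the charges with those coordinates set to $1$. This gives
$$f_w=\phi_w\prod_{v\in N(w)\setminus U}(1+z_v),$$
where $\phi_w$ depends only on coordinates in $W\setminus(U\cup N(w))$ and has mean $g_w$. Moreover,
$$0\le\phi_w\le\ell_w:=\prod_{u\in N(w)\cap U}(1+z_u),\qquad \phi_w\le q^{-D}.$$
The last bound holds because every neighbour outside $N^+(w)$ has charge $1$.

Put $\delta_w=\|\phi_w-g_w\|_1$. Then
$$\delta_w\le2\min\{g_w,\ \ell_w-g_w\}.\tag{16}$$
By (13) and interpolation between $L^1$ and $L^\infty$, for $r\ge1$,
$$\|\phi_w^{=r}\|_2\le(C\sqrt P)^r\delta_w^{1-1/P}q^{-D/P}\le2(C\sqrt P)^r(\delta_w+n^{-10}).\tag{17}$$

Let $\rho_w(x_J)$ be the part of the integral in $\rho$ that comes from $\sigma(i)=w$. Its mean is $a_wg_w$, where $a_w=\mu(\sigma(i)=w)\le K^2/n$. Its Fourier coefficient at an $r$-set $I\subseteq J$ is $\int_{\sigma(i)=w}\widehat f_w(\sigma(I))\,d\mu$. By (7), this has absolute value at most
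$$(K^2/n)^{r+1}\,r!\sum_{|A|=r}|\widehat f_w(A)|.$$
The factorization of $f_w$ and Cauchy–Schwarz give
$$\sum_{|A|=r}|\widehat f_w(A)|\le\sum_{r_1+r_2=r}\frac{(Cd_w)^{r_1}}{r_1!}\sqrt{\frac{|W|^{r_2}}{r_2!}}\ \|\phi_w^{=r_2}\|_2.$$
There are at most $n^r/r!$ sets $I$. Using (13), $r!\le2^rr_1!r_2!$ and $|W|\le nK^{-14}$, we obtain
$$\|\rho_w^{=r}\|_P\le\frac{K^2}n\sum_{r_1+r_2=r}\theta_w^{r_1}\,(C\sqrt PK^{-5})^{r_2}\,\|\phi_w^{=r_2}\|_2.$$
For $d_w\le\sqrt n/K^6$, sum over $r\ge1$ and use (17):
$$\|\rho_w-a_wg_w\|_P\le\frac{K^2}n\Big(2\theta_wg_w+8K^{-4}(\delta_w+n^{-10})\Big).$$
For all other $w$, we have $\rho_w=0$.

Put $a'_w=2K^2\theta_w/n$ if $d_w\le\sqrt n/K^6$, and $a'_w=0$ otherwise. Put $\Delta=\frac1n\sum_w\delta_w$. Summing over $w$ gives
$$\rho=1-|a|+g_a+H,\qquad\|H(y_U,\cdot)\|_P\le g_{a'}+\Delta+n^{-10}.\tag{18}$$

### Step 3: conclusion

Norms now include $y_U$. We have $a'_w\le1/n$, so (15) applies to $a'$ as well as to $a$. Also,
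$$|a'|^2\le16K^{10}|E|^2/n^3\le16K^{10}\varepsilon.$$
By (16), $\|\Delta\|_P\le2\|g_\upsilon\|_P\le2$ and $\mathbb E\Delta\le2\omega$. Splitting at $\Delta=4$ gives $\mathbb E\Delta^2\le8\omega+16\cdot2^{-P}$. Together with (14), (15) and (18), this gives
$$\|\rho\|_P\le8,\qquad\mathbb E(\rho-1)^2\le C(k+1)K^{17}\varepsilon.$$

For $x\ge0$, Taylor's theorem gives
$$x^m\le1+m(x-1)+m^216^m(x-1)^2+x^m\mathbf 1\{x>16\}.$$
Since $\mathbb E\rho\le1$,
$$\mathbb E\rho^m\le1+Cm^216^m(k+1)K^{17}\varepsilon+16^m2^{-P}\le1+K^{19}(k+1)\varepsilon.$$
This proves (b).

For (c), the label $w=\sigma(i)$ is fixed, and we may assume $\mu\ne0$. We have $f_w\le q^{-k}\prod_{v\in N(w)\setminus U}(1+z_v)$. Put this product in place of $f_w$ in the integral defining $\rho$. By (7), the resulting function has degree-$r$ coefficients at most $(CK^2d_w/n)^r$. By (13), its degree-$r$ part has $L^P$ norm at most $\theta_w^r$. Therefore
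$$\|\rho\|_m\le1+q^{-k}\sum_{r\ge0}\theta_w^r\le3q^{-k}.\qquad∎$$

## 5. Proofs of the consequences

By Theorem 1(a) and the cap at $n^2$, we always have $Q_{\rm ad}\le Q_{\rm na}\le\Psi\log^5n$.

**Proof of Corollary 2.** Put $d_*=\sqrt n/\Lambda$. Apply Lemma 5 with $b=\lceil d_*/2\rceil$ and $a=D+\lceil2\gamma/d_*\rceil$. Each vertex counted by $N_*$ is the first coordinate of at least $d_*/2$ pairs assigned to their second coordinate. Hence $N_*d_*/2\le a\,v(\Gamma)$, which gives
$$N_*\le4\Lambda^2\big(\gamma+v(\Gamma)/\sqrt n\big).$$
Theorem 1(b) now yields, for every graph,
$$Q_{\rm ad}\ge\frac1{8\Lambda^3}\min\Big\{\Psi,\frac{n^{5/2}}{v(\Gamma)}\Big\}.$$
This proves every assertion except the case $N_*=0$, which is immediate from Theorem 1. ∎

**Proof of Corollary 3.**

1. Let $A$ be the adjacency matrix of $\Gamma$. An $(a,b)$-core has $\mathbf 1_X^{\mathsf T}A\mathbf 1_Y\ge\sqrt{ab|X||Y|}$, so $\gamma\le\lambda^2$. Also $|E|\le n\lambda$ and $\sum_vd_v^2\le n\lambda^2$. The latter gives $S\le n\lambda^2$ and $N_*\le\Lambda^2\lambda^2$. Convexity of KL gives $\beta\le C\max_vd_v/n\le C\lambda^2/n$. Theorem 1(b) gives $Q_{\rm ad}\ge n^2/(\Lambda^3\lambda^2)$.

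2. Here $\lambda=d$. If $d\ge D$, then $\gamma\ge d^2$. If $d<D$, then $n^2/d^2\approx n^2$.

3. By [H, Corollaries 9(i) and 10], non-adaptive algorithms with $o(\Phi)$ queries have risk $1-o(1)$. For the upper bound, $\gamma\ge ab$ if $a\ge D$. If $a<D$, let $U$ be the side of size $a$. The all-ones vector has probability $q^a$ under $B^U$ and $q^a+(1-q^a)b/n$ under $R^U$. Since KL dominates squared Hellinger distance,
$$a\beta\ge\frac{(1-q)^2(b/n)^2}{4(q^a+b/n)}.$$
Thus $\Psi\le n/\beta\le CD^2\Phi$. ∎

**Proof of Proposition 4.** Put $b=\lfloor\sqrt n/\Lambda^2\rfloor$. Let $a$ be the least integer with $q^{-a}b^2\ge n\log^3n$, so $a=\Theta(\sqrt{\log n})$. Let $\Gamma$ consist of $h=\lfloor n^{1/3}\rfloor$ disjoint copies of $K_{a,b}$. Then $N_*=S=0$, $\gamma=1$ and $|E|\le n$.

If $U$ lies in the union of the small sides, then
$$\mathrm{KL}(R^U\|B^U)\le\chi^2(R^U\|B^U)=\frac1{n^2}\sum_{w,w'}\big(q^{-|N(w)\cap N(w')\cap U|}-1\big)\le\frac{|U|q^{-a}b^2}{n^2}.$$
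By the chain rule and convexity, each additional vertex outside the small sides adds at most $Ca/n$ to the divergence. Hence $\beta=O(\log^3n/n)$ and $\Psi=\Omega(n^2/\log^3n)$.

Put each position in $I$ independently with probability $x=2h^{-1/a}=\exp(-\Theta(\sqrt{\log n}))$. Query $I\times I^c$, aborting if $|I|>2xn$. Accept if some $a$ positions of $I$ have at least $q^a|I^c|+b/4$ common neighbours in $I^c$.

Under $\mathbb P_0$, each such count is binomial with variance at most $q^an\le b^2/\log^3n$. By Bernstein's inequality, the acceptance probability is at most $n^a\exp(-\Omega(\log^3n))=o(1)$.

Under $\mathbb P_1$, with probability $1-o(1)$ there is no abort, and some copy has its small side in $I$ and at least $b/2$ of its other vertices in $I^c$. Its count has mean at least $q^a|I^c|+(1-q^a)b/2$ and obeys the same variance bound. So the test has risk $o(1)$ and uses at most $2xn^2$ queries. ∎
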